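# Higher eigenvalues and conformal flatness of compact manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $\varepsilon>0$, every compact $n$-manifold with boundary carries a conformal class in which all the normalized Neumann eigenvalues are bounded, within a factor $1+\varepsilon$, by the conformal eigenvalues of the round sphere. For $n\ge3$, all the Steklov eigenvalues obey the same bounds with a factor $\theta_n<1$. For the first Neumann eigenvalue, the factor $1+\varepsilon$ can be removed if and only if $n\le3$ or the manifold admits a locally conformally flat metric. This extends a theorem of Jammes, and corrects it in dimension at least four.

**Keywords.** Neumann and Steklov eigenvalues, conformal spectrum, Weyl tensor.

## 1. Introduction

Let $(M^n,g)$, $n\ge2$, be a compact connected Riemannian manifold. Denote by $0=\lambda_0<\lambda_1\le\cdots$ the eigenvalues of its Laplacian, with the Neumann condition if $\partial M\neq\emptyset$. For a conformal class $\mathcal C$, put
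$$\bar\lambda_k(M,g)=\lambda_k\operatorname{Vol}(M,g)^{2/n},\qquad \Lambda_k(M,\mathcal C)=\sup_{g\in\mathcal C}\bar\lambda_k(M,g).$$
We write $\Lambda_k(S^n)$ for the round class and $\omega_n$ for the volume of the unit sphere. The numbers $\Lambda_k(S^n)$ are finite [Ko93] and at least $n(k\omega_n)^{2/n}$ [CES03]. Equality holds for $k=1$ ([He70], [ESI86]), for $k=2$ [Ki22] and for $n=2$ [KNPP21]. On a closed manifold of dimension $n\ge3$, R. Petrides [Pe15] showed that $\Lambda_1>n\omega_n^{2/n}$, except for the round sphere.

A boundary changes the picture, and it brings in a second spectrum. For a smooth density $\rho>0$ on $\partial M$, let $0=\sigma_0<\sigma_1\le\cdots$ be the eigenvalues of the Steklov problem $\Delta f=0$, $\partial_\nu f=\sigma\rho f$. Put
$$\bar\sigma_k(M,g,\rho)=\sigma_k\cdot\Big(\int_{\partial M}\rho\,da_g\Big)\cdot\operatorname{Vol}(M,g)^{(2-n)/n}.$$
Following work of G. Kokarev and N. Nadirashvili on orientable surfaces [KN10], the main theorem of P. Jammes in [Ja14] asserts that every compact manifold with boundary has a conformal class throughout which
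$$\bar\lambda_1(M,g)<n\omega_n^{2/n}\quad\text{and}\quad\bar\sigma_1(M,g,\rho)<n\omega_n^{2/n}.\tag{1}$$

We shall bound all the eigenvalues at once, lower the Steklov constant, and determine exactly which manifolds satisfy (1).

**Theorem 1.1.** *There are constants $\theta_n<1$, $n\ge3$, with the following property. Let $M^n$ be a compact connected manifold with nonempty boundary, $n\ge2$, and let $\varepsilon>0$. There is a conformal class $\mathcal C$ on $M$ such that, for all $g\in\mathcal C$ and all $\rho$:*

1. *$\bar\lambda_k(M,g)\le(1+\varepsilon)\Lambda_k(S^n)$ for every $k\ge1$;*
2. *if $n\ge3$, then $\bar\sigma_k(M,g,\rho)\le\theta_n\Lambda_k(S^n)$ for every $k\ge1$;*
3. *if $n\le3$, or if $M$ admits a locally conformally flat metric, then (1) holds.*

The hypothesis of the third assertion cannot be dropped.

**Theorem 1.2.** *Let $M^n$ be compact and connected, with or without boundary, and let $n\ge4$. If the Weyl tensor of $\mathcal C$ is not identically zero, then $\Lambda_1(M,\mathcal C)>n\omega_n^{2/n}$.*

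**Corollary 1.3.** *A compact connected manifold $M^n$ with nonempty boundary has a conformal class satisfying (1) if and only if $n\le3$ or $M$ admits a locally conformally flat metric. If $n\ge4$ and $M$ is simply connected, this happens if and only if $M$ is parallelizable.*

**Remark 1.4.** The Neumann inequality of [Ja14] is therefore false in every dimension $n\ge4$. Counterexamples are $\mathbb CP^2$ minus a ball, and its products with balls. The proof in [Ja14, §4] dilates a submanifold by a factor $R$ and compares its spherical volume with that of its projection on a tangent space. The difference is taken to be $O(R^{-n})$, whereas in general it has order $R^{-2}$ (and $R^{-2}\log R$ for surfaces). The case of domains in space forms is unaffected. We use no result of that paper.

**Remark 1.5.** For $k=1$ and $n\ge3$, assertion 2 improves the Steklov inequality in (1) by a factor independent of $M$. Earlier bounds valid for all $k$, such as those of [CEG11] and [Ha11], have non-sharp constants. For Euclidean domains with the flat metric, Vinokurov [Vi26b] bounds $\bar\sigma_1$ and $\bar\sigma_2$, sharply if $n\ge7$. On surfaces, Medvedev [Me20] found the best Steklov constant for each fixed $k$, namely $2\pi k$. We do not determine the best $\theta_n$. Nor do we decide whether $\varepsilon=0$ is possible for $k\ge2$ under the hypothesis of assertion 3.

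The constant $\Lambda_k(S^n)$ in assertion 1 is optimal for each $k$. In other words, we obtain all the Friedlander–Nadirashvili invariants ([FN99], [KaM19]) of manifolds with boundary. The same estimate gives the asymptotics of the conformal spectrum.

**Theorem 1.6.** *Let $M^n$ be compact and connected.*

1. *If $\partial M\neq\emptyset$, then $\inf_{\mathcal C}\Lambda_k(M,\mathcal C)=\Lambda_k(S^n)$ for every $k\ge1$.*
2. *With or without boundary, every class $\mathcal C$ satisfies $1\le\Lambda_k(M,\mathcal C)/\Lambda_k(S^n)\le1+O(k^{-2/(5n)})$.*

For surfaces, the first assertion also follows from the work of Karpukhin and Medvedev [KaM19]. For the conformal Laplacian, the analogue of the second is raised as a question in [HPP26].

The idea is to realize $M$ as a domain of small volume in a fixed closed manifold. Section 2 bounds the spectra of such domains by means of Schrödinger operators. Section 3 proves the strict inequalities (1) for them. Section 4 constructs the domains and completes the proofs of Theorems 1.1 and 1.6. Section 5 proves Theorem 1.2 and Corollary 1.3.

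## 2. Conformal spectrum and Schrödinger operators

Throughout, $\alpha=1-2/n$ and $\Delta\ge0$. The *index* of a quadratic form is the largest dimension of a subspace on which it is negative definite.

**Lemma 2.1.** *Let $(X^n,g)$ be compact and connected, $V\in C^\infty(X)$ and $\varrho\in C^\infty(\partial X)$. Suppose that*
$$Q(f)=\int_X(|df|^2-Vf^2)\,dv_g-\int_{\partial X}\varrho f^2\,da_g$$
*has index at most $k$. If $n\ge3$, every Lipschitz function $\phi$ satisfies*
$$-Q(\phi)\le\Lambda_k(X,[g])\Big(\int_X|\phi|^{2/\alpha}dv_g\Big)^{\alpha}.\tag{2}$$
*If $n\ge2$ and $\varrho=0$, then*
$$\int_XV\,dv_g\le\Lambda_k(X,[g])\operatorname{Vol}(X,g)^\alpha.\tag{3}$$

On closed surfaces, (3) is the reduction to nonnegative potentials of Grigor'yan, Nadirashvili and Sire [GNS16]. For $V>0$ on closed manifolds, it follows from Vinokurov's existence theory [Vi26a]. Our proof changes the metric by a solution of a Yamabe-type equation, a device used in [Pe15] after Ledoux and Druet.

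*Proof.* We may assume that the lowest eigenvalue $-\tau$ of $Q$ is negative. Let $u_0>0$ be its eigenfunction. For $p>2$ and $b>0$, the problem
$$\Delta u-Vu+bu^{p-1}=0,\qquad\partial_\nu u=\varrho u$$
has a smooth positive solution. Indeed, with $u=u_0w$ it becomes the Neumann problem for $-u_0^{-2}\operatorname{div}(u_0^2\nabla w)=\tau w-bu_0^{p-2}w^{p-1}$. Small positive constants are subsolutions and large constants are supersolutions.

Integration by parts gives
$$Q(uf)=\int_X(u^2|df|^2-bu^pf^2)\,dv_g.\tag{4}$$
Taking $f=\phi/u$ and using Hölder's inequality, we get
$$-Q(\phi)\le b\int u^{p-2}\phi^2\le\Big(b\int u^p\Big)^{1-2/p}\Big(b\int|\phi|^p\Big)^{2/p}.\tag{5}$$

If $n\ge3$, take $b=1$, $p=2/\alpha$ and $\tilde g=u^{4/(n-2)}g$. Then (4) equals $\int(|df|^2_{\tilde g}-f^2)\,dv_{\tilde g}$, so $\lambda_k(\tilde g)\ge1$. Hence $(\int u^p)^{2/n}\le\Lambda_k(X,[g])$, and (5) gives (2). The choice $\phi=1$ gives (3).

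If $n=2$ and $\varrho=0$, take $b>\max|V|$. Testing the equation against $(u-1)_+$ shows that $u\le1$. By (4), the form $\int(|df|^2-bu^pf^2)$ has index at most $k$, so $b\int u^p\le\Lambda_k(X,[g])$. Now take $\phi=1$ in (5) and let $p\to\infty$. ∎

### 2.1. Neumann eigenvalues

Fix a closed connected manifold $(N^n,h)$. By Nash's theorem we regard it as a Riemannian submanifold of $\mathbb R^m$, with $m$ depending only on $n$. We write $|E|$ for the $h$-volume of $E$. A *domain* is a compact connected smooth submanifold $\Omega\subset N$ of dimension $n$, possibly $N$ itself.

The $n$-energy is conformally invariant. So for $g\in[h]$, $E\subset\Omega$ and any Lipschitz map $F$, Hölder's inequality gives
$$\int_E|dF|_g^2\,dv_g\le v_g(E)^\alpha\Big(\int_E|dF|_h^n\,dv_h\Big)^{2/n}.\tag{6}$$

**Theorem 2.2.** *There is $C=C(N,h)$ such that, for every domain $\Omega$, every $k\ge1$ and every $\eta\in(0,1]$,*
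$$\Lambda_k(\Omega,[h])\le(1+\eta)\Lambda_k(S^n)+C\eta^{-4}|\Omega|^{2/n}.$$

*Proof.* It suffices to treat small $\eta$ and to obtain the factor $1+C\eta$. Scale $g\in[h]$ so that $\lambda_k(\Omega,g)=1$, and put $v=v_g(\Omega)$. Then $\bar\lambda_k=v^{2/n}$, and $Q(f)=\int_\Omega(|df|_g^2-f^2)\,dv_g$ has index at most $k$.

Choose a smooth $1$-periodic function $\zeta:\mathbb R\to[0,1]$ that vanishes near $\mathbb Z$, equals $1$ on a proportion at least $1-\eta/m$ of each period, and satisfies $|\zeta'|\le C/\eta$. Put $\chi(x)=\prod_{i=1}^m\zeta(\eta^{-1/2}x_i-t_i)$. By averaging over $t\in[0,1]^m$, we can choose $t$ so that
$$\int_\Omega\chi^2dv_g\ge(1-\eta)v,\qquad|d\chi|_h^2\le C\eta^{-3}.$$

The support of $\chi|_N$ is a finite disjoint union of compact sets of diameter $O(\sqrt\eta)$. Near each of them, $h$ is Euclidean within a factor $1+O(\eta)$ in normal coordinates. Translate these coordinate patches so that they are disjoint in $\mathbb R^n$, and project them stereographically. This identifies a neighbourhood of $\operatorname{supp}\chi|_N$ with an open subset of $S^n$.

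On $S=\Omega\cap\operatorname{supp}\chi$, write $dv_g=w\,dv_{\rm can}$. Then $|df|_g^2\,dv_g\le(1+C\eta)w^\alpha|df|^2_{\rm can}\,dv_{\rm can}$. We also have $|d(\chi f)|^2\le(1+\eta)|df|^2+(1+\eta^{-1})f^2|d\chi|^2$. Hence, for $f\in C^\infty(S^n)$,
$$Q(\chi f)\le\int_{S^n}\big(\kappa\,1_Sw^\alpha|df|_{\rm can}^2-Yf^2\big)dv_{\rm can},$$
where $\kappa=1+C\eta$ and $Y=1_S\,w\,(\chi^2-(1+\eta^{-1})|d\chi|_g^2)$.

The function $1_Sw$ is upper semicontinuous. The function $Y$ is bounded, and continuous off the compact null set $S\cap\partial\Omega$. So there are smooth functions $w_j>1_Sw$ and $Y_j\le Y$ on $S^n$ that converge to them in $L^1$.

Consider the metric $w_j^{2/n}g_{\rm can}$ with the potential $Y_j/(\kappa w_j)$. Its Schrödinger form is at least $\kappa^{-1}Q(\chi f)$, so it has index at most $k$. Applying (3) and letting $j\to\infty$ gives
$$\int Y\,dv_{\rm can}\le\kappa\Lambda_k(S^n)v^\alpha.$$
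By (6), the left side is at least $(1-\eta)v-C\eta^{-4}v^\alpha|\Omega|^{2/n}$. Divide by $(1-\eta)v^\alpha$. ∎

For closed manifolds, the opposite inequality is due to Colbois and El Soufi [CES03]. We check it in general. We need the standard fact [RT75] that, for the complement $D$ of a shrinking cap in $S^n$, there are uniformly bounded extension operators $H^1(D)\to H^1(S^n)$. In particular, the Neumann eigenvalues of $D$ converge to the eigenvalues of the sphere, for any fixed metric.

**Lemma 2.3.** *Every compact connected $(M,\mathcal C)$ satisfies $\Lambda_k(M,\mathcal C)\ge\Lambda_k(S^n)$.*

*Proof.* Let $g'$ be conformally round, $0<\lambda<\lambda_k(S^n,g')$ and $\kappa>1$. Choose $D$ as above, of almost full volume, with $\lambda_k(D,g')>\lambda$. Identify $D$ with a small normal coordinate ball of $M$.

There is $g\in\mathcal C$ such that $dv_g=dv_{g'}$ and $|df|_g^2\ge\kappa^{-1}|df|_{g'}^2$ on $D$, and such that $v_g(M\setminus D)$ is as small as we wish. For any cutoff $0\le\zeta\le1$ supported in $D$, the potential $\kappa^{-1}\lambda\zeta$ gives a form of index at most $k$. So (3) yields $\kappa^{-1}\lambda\operatorname{Vol}(D,g')^{2/n}\le\Lambda_k(M,\mathcal C)$, and the lemma follows. ∎

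### 2.2. Steklov eigenvalues

For $n\ge3$, taking $\phi=1$ in (2) gives $\bar\sigma_k\le\Lambda_k(\Omega,[h])$. To do better we lower $\phi$ away from the boundary. This requires the boundary to be sparse at all scales.

Call $\Omega$ *$(a,\beta,s)$-sparse* if every ball $B\subset\mathbb R^m$, of any radius $r$, satisfies
$$|\Omega\cap B|\le ar^n,\qquad\big|\{y\in\Omega\cap B:\operatorname{dist}_{\mathbb R^m}(y,\partial\Omega)\le sr\}\big|\le\beta r^n.$$

**Theorem 2.4.** *Let $n\ge3$ and $a>0$. There is $\beta=\beta(n,a)>0$, and for each $s\in(0,1)$ there is $\theta=\theta(n,a,s)<1$, such that every $(a,\beta,s)$-sparse domain with nonempty boundary satisfies*
$$\bar\sigma_k(\Omega,g,\rho)\le\theta\,\Lambda_k(\Omega,[h])$$
*for all $g\in[h]$, all $\rho$ and all $k\ge1$.*

We use the following theorem of Grigor'yan, Netrusov and Yau [GNY04, Theorem 1.1]. Let $\mu$ be a finite nonatomic Borel measure on $\mathbb R^m$, and let $\ell\ge1$. There are $\ell$ annuli $\mathcal A_i=\{r_i\le|x-x_i|<R_i\}$ with $\mu(\mathcal A_i)\ge c(m)\mu(\mathbb R^m)/\ell$, whose doubles $2\mathcal A_i=\{r_i/2\le|x-x_i|<2R_i\}$ are disjoint.

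*Proof.* Here $c$ and $C$ depend only on $n$ and $a$. Put $\Gamma=\partial\Omega$, $\mu=\sigma_k\rho\,da_g$ and $v=v_g(\Omega)$. Scale $g$ so that $\mu(\Gamma)=v$. Then $\bar\sigma_k=v^{2/n}$, and $Q(f)=\int_\Omega|df|_g^2\,dv_g-\int f^2d\mu$ has index at most $k$.

If $v\le k$, Lemma 2.3 and the inequality $n\omega_n^{2/n}\ge4$ give $\bar\sigma_k\le\frac14\Lambda_k(\Omega,[h])$. So assume $v\ge k$.

Partition $\mathbb R^m\setminus\Gamma$ into Whitney cubes $P$, with $\operatorname{diam}P\le\operatorname{dist}(P,\Gamma)\le4\operatorname{diam}P$. Given $\delta>0$, call $P$ *heavy* if $v_g(P\cap\Omega)\ge\delta$. Let $\mathcal H$ be the part of $\Omega$ covered by heavy cubes. We first show that $\mathcal H$ carries a definite share of the volume.

Let $B$ be a ball of radius $r$, let $E\subset\Omega\cap B$, and suppose $|df|_h\le2/r$ on $E$. Split $E$ into three parts: $E\cap\mathcal H$, the remaining points within $sr$ of $\Gamma$, and the rest. The last part is covered by non-heavy cubes that meet $B$ and have diameter at least $sr/5$. There are at most $Cs^{-m}$ such cubes. Applying (6) to each part gives
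$$\int_E|df|_g^2\,dv_g\le C\big(v_g(E\cap\mathcal H)^\alpha+\beta^{2/n}v_g(E)^\alpha+(s^{-m}\delta)^\alpha\big).\tag{7}$$

Take $\ell=2k$ annuli for $\mu$. Let $f_i$ equal $1$ on $\mathcal A_i$, vanish outside $2\mathcal A_i$, and be affine in $|x-x_i|$ on the shells in between. These functions are $Q$-orthogonal, so at least $k$ of them have $Q(f_i)\ge0$. Hence $\sum_i\int|df_i|_g^2\,dv_g\ge cv$.

Now apply (7) to the shells, which are disjoint and number at most $4k$. Summing with Hölder's inequality and using $k\le v$, we obtain
$$c\le C\big((v_g(\mathcal H)/v)^\alpha+\beta^{2/n}+(s^{-m}\delta)^\alpha\big).$$
Since $\alpha>0$, we can fix $\beta(n,a)$ and then $\delta(n,a,s)$ so small that $v_g(\mathcal H)\ge\gamma v$, with $\gamma=\gamma(n,a)>0$.

Let $\vartheta$ be the maximum, over the heavy cubes $P$, of the functions $(1-2\operatorname{dist}(\cdot,P)/\operatorname{diam}P)_+$. It equals $1$ on $\mathcal H$ and $0$ on $\Gamma$. There are at most $v/\delta$ heavy cubes, and each contributes at most $2^na$ to the $n$-energy. So (6) gives $\int_\Omega|d\vartheta|_g^2\,dv_g\le C\delta^{-2/n}v$.

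Apply (2) to $\phi=1-t\vartheta$, with $0<t<1$. Since $\phi^{2/\alpha}\le\phi$, we get
$$(1-C\delta^{-2/n}t^2)\,v^{2/n}\le(1-\gamma t)^\alpha\Lambda_k(\Omega,[h]).$$
A sufficiently small $t=t(n,a,s)$ gives the result. ∎

## 3. The first eigenvalue in low dimension and in the conformally flat case

**Theorem 3.1.** *Let $K\subset N$ be compact. Suppose that $n\le3$, or that $h$ is locally conformally flat near $K$. There is $v_0>0$ such that (1) holds on every domain $\Omega\subset K$ with $|\Omega|\le v_0$, for all $g\in[h]$ and all $\rho$.*

The proof localizes Hersch's argument [He70]. Concentrated and diffuse measures are treated separately, as in [Gi09].

*Proof.* Let $L$ denote either $\bar\lambda_1$ or $\bar\sigma_1$. Let $\mu$ be the probability measure proportional to $dv_g$ or to $\rho\,da_g$, accordingly. By (6), every Lipschitz vector-valued map $\Phi$ with $\int\Phi\,d\mu=0$ satisfies
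$$L\int|\Phi|^2d\mu\le\Big(\int_\Omega|d\Phi|_h^n\,dv_h\Big)^{2/n}.\tag{8}$$
All constants below depend only on $(N,h,K)$.

*Charts.* Multiply $h$ by a large constant. Each $p\in K$ then has charts $\xi_y$ with image $\{|x|<4\}$, depending continuously on $y\in\mathbb R^n$, $|y|\le1$, such that $\xi_y(p)=-y$ and $C^{-1}I\le(h_{ij})\le CI$. We choose them as follows, writing $A=(\det h)^{1/n}(h^{ij})$.

- In the conformally flat case, take translates of one conformal chart centred at $p$. Then $A=I$.
- If $n\le3$, take normal coordinates at $\exp_py$, with the frame obtained by parallel transport from $p$. Then $A=I+O(|x|^2)$ and $\det A=1$, so $\operatorname{tr}A=n+O(|x|^4)$.

*Test maps.* Let $\zeta(x)$ be a cutoff equal to $1$ for $|x|\le2$ and to $0$ for $|x|\ge3$. For $0<r\le1$, define $\Phi_{y,r}:N\to S^n$ in the chart $\xi_y$ by
$$\Phi_{y,r}=\frac{(2r\zeta x,\ |x|^2-r^2\zeta^2)}{|x|^2+r^2\zeta^2},$$
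and extend it by the constant $e=(0,1)$.

Put $\psi_r=2r/(r^2+|x|^2)$. On $\{|x|\le2\}$ we have $|d\Phi_{y,r}|_h^n\,dv_h=(\operatorname{tr}A)^{n/2}\psi_r^n\,dx$. Elsewhere $|d\Phi_{y,r}|_h\le Cr$. Moreover,
$$\int_{|x|\le2}\psi_r^n\,dx\le\omega_n-cr^n,\qquad|x|^4\psi_r^n\le2^nr^n|x|^{4-2n}.$$
For $n\le3$, the integral of $|x|^{4-2n}$ over a set of measure $t\le C$ is $O(t^{1/3})$. So in both cases, once $v_0$ is small,
$$\int_\Omega|d\Phi_{y,r}|_h^n\,dv_h\le n^{n/2}\omega_n-(c-C|\Omega|^{1/3})r^n<n^{n/2}\omega_n.\tag{9}$$

*Balancing.* Let $T=\{(y,r):|y|^2+r^2\le1,\ r\ge0\}$. Since $\mu$ has no atoms, the map $F(y,r)=\int\Phi_{y,r}\,d\mu$ extends continuously to $T$, with $F(y,0)=e$.

Define $G:\partial T\to S^n$ to be $e$ on the flat face and $\Phi_{y,r}(p)=(-2ry,|y|^2-r^2)$ on the hemisphere. It maps the open hemisphere homeomorphically onto $S^n\setminus\{e\}$, so it has degree $\pm1$.

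For $(y,r)$ on the hemisphere, the denominator of $\Phi_{y,r}$ equals $1$ at $p$. Hence there is a uniform $\delta>0$ such that $|\Phi_{y,r}-G(y,r)|\le\frac12$ on the part of $N$ inside the Euclidean ball $B(p,\delta)$.

Suppose that $\mu(B(p,\delta))\ge\frac9{10}$ for some $p\in K$. Then $|F-G|\le\frac12+\frac2{10}<1$ on $\partial T$. So $F$ vanishes at an interior point of $T$, and (8) and (9) give $L<n\omega_n^{2/n}$.

If there is no such $p$, let $\Phi$ be the inclusion $N\subset\mathbb R^m$ minus its $\mu$-mean. Then
$$\int|\Phi|^2d\mu=\tfrac12\iint|x-x'|^2\,d\mu\,d\mu\ge\delta^2/20.$$
Now (8) gives $L\le20n\delta^{-2}|\Omega|^{2/n}$, which is less than $n\omega_n^{2/n}$ for small $v_0$. ∎

## 4. Manifolds with boundary in arbitrary dimension

We now shrink a given domain without changing its diffeomorphism type. The boundary must remain sparse, with constants that do not depend on the topology. We achieve this by repeatedly digging into the thickest remaining part.

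**Theorem 4.1.** *Let $\Omega_0\subset N$ be a domain with nonempty boundary. There are domains $\Omega_0\supset\Omega_1\supset\cdots$, all diffeomorphic to $\Omega_0$, with $|\Omega_j|\to0$ and the following property. For every $\beta>0$, the domain $\Omega_j$ is $(a,\beta,s)$-sparse for all large $j$, where $a=a(n)$ and $s=s(n,\beta)\in(0,1)$.*

*Proof.* Until the last step, balls and distances are those of $(N,h)$. Fix $r_0$ so small that, on balls of radius $10r_0$, normal coordinates and the inclusion in $\mathbb R^m$ are nearly isometric. We also require every point of $N\setminus\operatorname{int}\Omega_0$ to lie in a closed ball of radius $r_0$ whose interior misses $\Omega_0$.

Say that $x$ is *$R$-exposed for $D$* if, for each $0<r\le R$, the set $B(x,r)\setminus D$ contains a ball of radius $r/3$. We will use the following observation:
$$\text{if }x\in\bar B(y,R')\text{ and }r\le2R',\text{ then }B(x,r)\cap B(y,R')\text{ contains a ball of radius }r/2.\tag{10}$$
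In particular, all points of $N\setminus\operatorname{int}\Omega_0$ are $r_0$-exposed for $\Omega_0$.

*Step 1: digging.* Given $D=\Omega_j$, put $R_j=\min(r_0,\max_Dd(\cdot,\partial D))$. We construct a domain $\Omega_{j+1}\subset D$, diffeomorphic to $D$, such that:

- (i) $D\setminus\Omega_{j+1}$ contains a ball of radius $R_j/2$;
- (ii) every point of $\overline{D\setminus\Omega_{j+1}}$ is $R_j$-exposed for $\Omega_{j+1}$.

Take a point of $D$ at distance $R_j$ from $\partial D$, and let $y$ be the midpoint of a shortest segment from it to $\partial D$. The function $d(y,\cdot)$ on $\partial D$ has a unique minimum, equal to $R_j/2$, and this minimum is nondegenerate. For $R'$ slightly larger than $R_j/2$, the ball $\bar B(y,R')$ therefore cuts $\partial D$ transversally in a small disc. Its intersection with $D$ is a standard half-ball attached along that disc.

Thus $D\setminus B(y,R')$ is a manifold with a corner along an $(n-2)$-sphere $\Sigma$, and rounding the corner gives a manifold diffeomorphic to $D$.

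To round it, identify a neighbourhood of $\Sigma$ with a neighbourhood of $\Sigma\times\{0\}$ in $\Sigma\times\mathbb R^2$, so that $D\setminus B(y,R')$ becomes $\Sigma\times[0,\infty)^2$. Fix a closed convex subset $Z$ of the quadrant, with smooth boundary, that agrees with the quadrant outside a bounded set. Define $\Omega_{j+1}$ by replacing the quadrant with $tZ$, for a small $t>0$.

Property (i) is clear, and (10) gives (ii) at the points of $\bar B(y,R')$. Any other point $x$ in (ii) lies within $O(t)$ of $\Sigma$.

There is $r_*>0$, independent of $t$, such that $\Omega_{j+1}$ is convex in a $1.1$-bi-Lipschitz chart on the ball of radius $2r_*$ about any point of $\Sigma$. Such a chart is obtained by composing a product chart with a linear map. In it, $x$ lies on the boundary of an open half-space missing $\Omega_{j+1}$. This settles the radii $r\le r_*$.

For $r_*\le r\le R_j$, take $t$ so small that $x$ is within $r_*/3$ of a point $x'\in\Sigma$, and apply (10) to $B(x',2r/3)$. This proves (ii).

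The balls given by (i) are pairwise disjoint, so $R_j\to0$.

*Step 2: holes at every scale.* Let $z\in\partial\Omega_j$ and $r\le r_0$. We claim that $B(z,r)\setminus\Omega_j$ contains a ball of radius $r/6$.

Let $i\le j$ be the least index for which $\bar B(z,r/2)$ contains a point $x\notin\operatorname{int}\Omega_i$. If $i=0$, then $x$ is $r_0$-exposed for $\Omega_0$. If $i>0$, then $\bar B(z,r/2)\subset\operatorname{int}\Omega_{i-1}$, so $R_{i-1}\ge r/2$ and (ii) applies to $x$. In either case, $B(x,r/2)$ contains a ball of radius $r/6$ that misses $\Omega_i\supset\Omega_j$.

*Step 3: volume near the boundary.* Write $\Gamma=\partial\Omega_j$. For $x\in N$, $r\le r_0$ and an integer $\ell\ge1$, we claim that
$$E=\{y\in B(x,r):d(y,\Gamma)\le12^{-\ell}r\}\quad\text{satisfies}\quad|E|\le C(n)\,r^n/\ell.\tag{11}$$

Fix $t=12^{-i}r$ with $0\le i<\ell$. Take a maximal $2t$-separated set $\{z_b\}$ in $\Gamma\cap B(x,2r)$. The balls $\bar B(z_b,3t)$ cover $E$, and the balls $B(z_b,t)$ are disjoint.

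By Step 2, each $B(z_b,t)$ contains a ball of radius $t/12$ lying in the layer
$$\{y\in B(x,3r):t/12\le d(y,\Gamma)<t\}.$$
So this layer has volume at least $c(n)|E|$. The $\ell$ layers are disjoint, which proves (11).

*Step 4: conclusion.* For large $j$, the domain $\Omega_j$ lies within $R_j$ of its boundary. Cover $N$ by finitely many balls of radius $r_0$. Then (11) and $R_j\to0$ give $|\Omega_j|\to0$.

Let $B\subset\mathbb R^m$ be a Euclidean ball of radius $r$. If $r\le r_0/4$, then $B\cap N$ lies in a geodesic ball of radius $4r$. This gives the first sparseness inequality with $a=a(n)$. The second follows from (11), with $s=12^{-\ell}$ and $\ell=\ell(n,\beta)$. If $r>r_0/4$, both inequalities hold for large $j$, because $|\Omega_j|\to0$. ∎

*Proof of Theorem 1.1.* Choose a metric on $M$, locally conformally flat if there is one, and extend it to a metric $h$ on the double $N$ of $M$. Let $\Omega_0$ be $M$ minus an open collar. We take for $\mathcal C$ the class $[h]$ on $\Omega_j$, for large $j$, transported to $M$.

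Fix $a$ from Theorem 4.1, then $\beta$ from Theorem 2.4, then $s$, and finally $\theta$. All four depend only on $n\ge3$. Put $\theta_n=(1+\theta)/2$, and decrease $\varepsilon$ so that $(1+\varepsilon)\theta\le\theta_n$. In every dimension we may assume $\varepsilon\le1$.

Since $|\Omega_j|\to0$ and $\Lambda_k(S^n)\ge\Lambda_1(S^n)$, Theorem 2.2 with $\eta=\varepsilon/2$ gives assertion 1 for all $k$ simultaneously. Theorem 2.4 then gives assertion 2. Theorem 3.1 with $K=\Omega_0$ gives assertion 3. ∎

*Proof of Theorem 1.6.* The lower bounds are Lemma 2.3, so the first assertion follows from Theorem 1.1. For the second, view $M$ as a domain in a closed manifold. Apply Theorem 2.2 with $\eta=k^{-2/(5n)}$, and use $\Lambda_k(S^n)\ge n(k\omega_n)^{2/n}$. ∎

## 5. Large first eigenvalues from the Weyl tensor

As in Aubin's work on the Yamabe problem [Au76], we concentrate a round metric at scale $r$ around a point where the Weyl tensor is nonzero. The curvature produces a gain of order $r^4$, or $r^4\log(1/r)$ if $n=4$. The rest of the manifold costs only $O(r^n)$.

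*Proof of Theorem 1.2.* We construct a Schrödinger form of index at most one and apply (3).

*Step 1: coordinates.* Let $p$ be an interior point with $W(p)\ne0$. By prescribing the Hessian of the conformal factor, choose $g\in\mathcal C$ with $\operatorname{Ric}(p)=0$. In normal coordinates at $p$,
$$A=(\det g)^{1/n}(g^{ij})=I+H+E,\qquad H_{ij}=\tfrac13W_{ikjl}(p)x^kx^l,\qquad E=O(|x|^3).$$
We have $H\not\equiv0$, and the symmetries of $W$ give
$$\operatorname{tr}H=0,\qquad Hx=0,\qquad\textstyle\sum_i\partial_iH_{ij}=0.\tag{12}$$

Put $c_0=1/(n+2)$. After scaling $g$, the coordinates cover the closed unit ball $B$, and $|A-I|\le c_0/4$ on $B$. Since $\det A=1$, the eigenvalues $a_i$ of $A$ satisfy
$$\operatorname{tr}E=\sum_i(a_i-1-\log a_i)\ge c|A-I|^2\ge c\big(\tfrac12|H|^2-|E|^2\big).\tag{13}$$

For small $r>0$, put
$$\psi=\frac{2r}{r^2+|x|^2},\qquad dv=\psi^ndx,\qquad\Phi=\frac{(2rx,\ |x|^2-r^2)}{|x|^2+r^2}.$$
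The map $\Phi$ is an isometry from $(B,\psi^2dx^2)$ onto $S^n$ minus a cap of volume $O(r^n)$. We write $\|\cdot\|$ for the $H^1$ norm of this metric. Set
$$\tau=\int_B|x|^4dv,\qquad\delta=\Big(\int_B|E|^2dv\Big)^{1/2},\qquad\gamma=\int_B\operatorname{tr}E\,dv.$$
As $r\to0$, we have $\tau\asymp r^4$ if $n\ge5$ and $\tau\asymp r^4\log(1/r)$ if $n=4$. In both cases $\int_B|x|^6dv=o(\tau)$. By homogeneity, $\int_B|H|^2dv$ is a fixed positive multiple of $\tau$. Together with (13), this gives
$$r^n=o(\tau),\qquad\delta^2=o(\tau),\qquad\gamma\ge c\tau.\tag{14}$$

*Step 2: the round form.* Let $q_0(f)=\int_B(\psi^{-2}|\nabla f|^2-nf^2)\,dv$. For $\xi=(\xi',\xi_{n+1})\in\mathbb R^{n+1}$, put $f_\xi=\langle\xi,\Phi\rangle$. Let $\mathcal Z\subset H^1(B)$ be the $L^2(dv)$-orthogonal complement of the constants and of all the $f_\xi$. For small $r$, we claim that
$$q_0(z)\ge c_0\|z\|^2,\qquad|q_0(f_\xi,z)|\le Cr^{n/2}|\xi|\,\|z\|,\qquad|q_0(f_\xi)|\le Cr^n|\xi|^2\tag{15}$$
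for all $z\in\mathcal Z$ and all $\xi$.

The first inequality says that the Rayleigh quotient on $\mathcal Z$ is at least $n+1$. Suppose this failed along a sequence $r\to0$. The bounded extension operators and Rellich's theorem would give a nonzero function on $S^n$, orthogonal to the affine functions, with Rayleigh quotient at most $n+1$. This is impossible, because the next eigenvalue of $S^n$ is $2(n+1)$.

For the other two inequalities, note that linear functions lie in the kernel of the corresponding form on the whole sphere. After extension, the integrals over $B$ are therefore minus the integrals over the missing cap. The Cauchy–Schwarz inequality gives the stated bounds.

The term $H$ does not interact with the $f_\xi$. Indeed, $\nabla f_\xi-\psi\xi'$ is a multiple of $x$, so $\psi^{n-2}H\nabla f_\xi=\psi^{n-1}H\xi'$. By (12), this vector field is divergence free and tangent to $\partial B$. Hence
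$$\int_B\psi^{-2}\langle H\nabla f_\xi,\nabla f\rangle\,dv=0\qquad\text{for all }f\in H^1(B).\tag{16}$$

*Step 3: the potential.* Consider the quadratic form
$$G(\xi)=\int_B\psi^{-2}\langle E\nabla f_\xi,\nabla f_\xi\rangle\,dv.$$
Its norm is $O(\delta)$. Its trace is $\gamma$, because $\sum_b\nabla\Phi_b\otimes\nabla\Phi_b=\psi^2I$.

To a quadratic form $P$ on $\mathbb R^{n+1}$, associate the form $\xi\mapsto\int_{S^n}P(y)\langle\xi,y\rangle^2\,dy$. This linear map is injective, since squares of linear forms span the quadratic forms. It is thus bijective, and we can choose $P$ with
$$\int_{S^n}P(y)\langle\xi,y\rangle^2\,dy=G(\xi)-\frac{\gamma}{2(n+1)}|\xi|^2.$$
Then $\sup_{S^n}|P|=O(\delta)$, and taking traces gives $\int_{S^n}P=\gamma/2$. Define
$$q(f)=\int_B\big(\psi^{-2}\langle A\nabla f,\nabla f\rangle-(n+P\circ\Phi)f^2\big)dv.$$
By (14), (15) and (16), for small $r$ and $z\in\mathcal Z$ we have
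$$q(f_\xi)=\Big(\frac{\gamma}{2(n+1)}+O(r^n)\Big)|\xi|^2\ge c\tau|\xi|^2,\qquad q(z)\ge\frac{c_0}2\|z\|^2,$$
$$|q(f_\xi,z)|\le C(r^{n/2}+\delta)|\xi|\,\|z\|=o(\sqrt\tau)\,|\xi|\,\|z\|.$$
So $q\ge0$ on the hyperplane $\{f_\xi+z\}$ of $H^1(B)$.

*Step 4: conclusion.* Choose $g_r\in\mathcal C$ equal to $\psi^2(\det g)^{-1/n}g$ on $B$, with $\operatorname{Vol}(M\setminus B,g_r)\le r^n$. Its volume form on $B$ is $dv$. Let $V=\zeta\,(n+P\circ\Phi)$, where $0\le\zeta\le1$ is a cutoff supported in $B$ and equal to $1$ for $|x|\le\frac12$.

Since $n+P\circ\Phi>0$, the Schrödinger form of $(g_r,V)$ on $M$ is at least $q(f|_B)$. It therefore has index at most $1$, and (3) gives
$$n\omega_n+\gamma/2-O(r^n)\le\Lambda_1(M,\mathcal C)\,(\omega_n+r^n)^\alpha.$$
By (14), this forces $\Lambda_1(M,\mathcal C)>n\omega_n^{2/n}$. ∎

*Proof of Corollary 1.3.* For $n\ge4$, local conformal flatness is equivalent to $W=0$. So the first statement follows from Theorems 1.1 and 1.2.

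If $M$ is simply connected and locally conformally flat, its interior immerses in $S^n$ [Ku49]. Then $TM$ is stably trivial, and hence trivial because $\partial M\neq\emptyset$ [KeM63, Lemma 3.4]. Conversely, a parallelizable manifold with nonempty boundary immerses in $\mathbb R^n$ [Hi61], and so it carries a flat metric. ∎

The examples of Remark 1.4 are simply connected and have $w_2\ne0$, so they are not parallelizable.
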